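\documentclass[12pt]{amsart}
\usepackage[a4paper, total={15cm, 21cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ps}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\setlist[enumerate]{label=(\roman*), itemsep=4pt}

\title[Growth of correspondences]{On the growth of algebraic correspondences on curves}
\author{Claude}
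\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $c$ be an algebraic correspondence on a complex curve, and let $N_{c}(n)$ be the number of distinct images of a general point under $c^{n}$. We determine all correspondences for which $N_{c}$ has polynomial growth, a property put forward by A.~P.~Veselov as a criterion of integrability. They come either from the iterates of one rational map, or from affine maps of a one-dimensional algebraic group. When $c$ is not balanced, we also show that its growth is polynomial or exponential, extending the growth alternative of \cite{BHPT24} from maps to correspondences.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth irreducible projective curve over $\C$. A \textit{correspondence} $c$ on $X$ is given by its graph $\Gamma_{c}\subset X\times X$, a non-empty reduced curve whose components dominate both factors. We regard it as the multivalued map $c(x)=\{y\;|\;(x,y)\in\Gamma_{c}\}$, and we count the images of a general point $x$ without multiplicity:
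\[N_{c}(n):=\#\,c^{n}(x).\]
This sequence is submultiplicative, so $N_{c}(n)^{1/n}$ converges. The growth of $c$ is \textit{exponential} if the limit is larger than $1$, \textit{subexponential} otherwise, and \textit{polynomial} if $N_{c}(n)=O(n^{r})$ for some $r$.

Slow growth requires a great many branches of $c^{n}$ to coincide. In \cite{Ves91,Ves92}, A.~P.~Veselov proposed polynomial growth as a criterion for the integrability of a multivalued map, and V.~M.~Buchstaber and Veselov \cite{BV96} related integrable correspondences to multivalued groups. The problem that comes out of this work is to find all correspondences of polynomial growth. Two constructions produce them.

\begin{example}
If $\Gamma_{c}$ is the union of the graphs of rational maps $f_{1},\dots,f_{r}$, then $N_{c}(n)$ is the number of distinct compositions of length $n$. It grows polynomially when the $f_{i}$ commute, so the problem is related to Ritt's classification of commuting maps \cite{Rit23}. The simplest instance, where the $f_{i}$ are iterates of one map $f$, has multivalued variants. Given any non-constant $\pi:X\to\Ps^{1}$, a correspondence whose components lie in curves of the form $\pi(y)=f^{m}(\pi(x))$, $m\geq0$, has at most linear growth.
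\end{example}

\begin{example}
Let $b$ be a non-torsion point of an elliptic curve. The Euler--Chasles correspondence $\wp(z)\mapsto\wp(z\pm b)$, familiar from Poncelet's theorem, has $N_{c}(n)=n+1$. The additive group gives in the same way $x\mapsto(x^{1/p}+1)^{p}$, for which $N_{c}(n)=\binom{n+p-1}{p-1}$ when $p$ is prime. One may also use endomorphisms of the group, but not their inverses: the correspondence $y^{2}=x^{3}$ on the multiplicative group has $N_{c}(n)=2^{n}$.
\end{example}

We show that there are no other constructions. Let $\Sigma$ be a finite set of non-constant endomorphisms of a curve $Y$, let $\Phi$ be a finite group of automorphisms of $Y$, and let $\theta:Y\to Y/\Phi$ be the quotient map. We say that $c$ \textit{comes from} $(\Sigma,\Phi)$ if there is a non-constant morphism $\pi:X\to Y/\Phi$ such that $\pi\times\pi$ sends each component of $\Gamma_{c}$ onto one of the curves
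\[\{(\theta(z),\theta(\sigma(z)));\;z\in Y\},\qquad\sigma\in\Sigma.\]
The letter $A$ will stand for $\Ga$, $\Gm$ or an elliptic curve, written additively, and $\bar{A}$ for its smooth completion. An \textit{affine map} is a map $z\mapsto az+b$, with linear part $a\in\End(A)\backslash\{0\}$ and translation part $b\in A$.

\begin{theorem}\label{theo1}
A correspondence on a complex curve has polynomial growth if and only if it comes from a pair $(\Sigma,\Phi)$ of one of the following types:
\begin{enumerate}
\item $Y=\Ps^{1}$, $\Phi$ is trivial, and $\Sigma$ consists of iterates $f^{m}$, $m\geq0$, of a single rational map $f$.
\item $Y=\bar{A}$, and $\Sigma\cup\Phi$ consists of affine maps whose linear parts are roots of unity.
\item $Y=\bar{A}$ with $A\neq\Ga$, and $\Sigma\cup\Phi$ consists of affine maps whose translation parts are torsion points.
\end{enumerate}
\end{theorem}

For a component of $\Gamma_{c}$, write $d_{1},d_{2}$ for the degrees of its two projections. We call $c$ \textit{balanced} if $d_{1}=d_{2}$ for every component. In all other cases, a much weaker growth assumption suffices.

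\begin{theorem}\label{theo2}
If $c$ is not balanced, then either its growth is exponential, or it comes from a pair of type $(i)$ or $(iii)$. In particular, its growth is polynomial or exponential.
\end{theorem}

\begin{corollary}\label{cor1}
Suppose that $\Gamma_{c}$ is irreducible with $d_{1}\neq d_{2}$. Then $N_{c}$ is either bounded or of exponential growth. It is of exponential growth whenever $d_{1}$ does not divide $d_{2}$.
\end{corollary}

We do not know whether a balanced correspondence can have intermediate growth.

To our knowledge, only special cases of these statements were known. Veselov studied two-valued maps in the papers cited above; see \cite{Chi24} for recent work on the growth of multivalued dynamics. For unions of graphs of rational maps, the alternative between polynomial and exponential growth is due to J.~P.~Bell, K.~Huang, W.~Peng and T.~J.~Tucker \cite{BHPT24}. Correspondences all of whose orbits are finite are described by J.~Bellaïche \cite{Bel23}, and are studied further in \cite{PS26}. They are the case $\Sigma=\{\mathrm{id}\}$ of type $(i)$.\\

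Our method is taken from A.~Beaumont \cite{Bea25a}, who proved that the maps commuting with some iterate of a non-exceptional rational map form a virtually cyclic semigroup. He first produces a finite orbit, by combining V.~Huguin's equidistribution argument \cite{Hug23} with a theorem of A.~Zdunik \cite{Zdu14}. He then shows that a map is determined by its degree and its action on that orbit.

We follow the same two steps. In the main case, one branch of $c$ becomes a non-exceptional rational map $f$ on a suitable curve, and the other branches become preperiodic curves of $f\times f$. The Northcott property does not yield a finite orbit here, because a multivalued map enlarges fields of definition. The multiplier argument does yield one, once points with a common forward image are identified (Section \ref{s3}). The stabilizer of a point of this orbit is rigid, and this lets us build one curve on which all branches are single-valued (Section \ref{s4}). These two sections are related to the description of periodic curves in \cite{MS14,Pak23}, and to the recent bound on their periods that F.~Pakovich \cite{Pak26} deduced from Beaumont's theorem; we do not use those results. The balanced case is of a different nature, and we reduce it to V.~I.~Trofimov's form of Gromov's theorem.

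\section{Preliminaries}

\subsection{Correspondences as double cosets}\label{ss21}
Fix an algebraic closure $\Omega$ of $\C(X)$, and set $G=\Aut(\Omega/\C)$. From now on, a curve $Y$ is smooth, irreducible and projective, and comes with an embedding of $\C(Y)$ in $\Omega$, that is, with a non-constant point $\eta_{Y}\in Y(\Omega)$. Let $U_{Y}\subset G$ be the stabilizer of $\eta_{Y}$. The group $G$ is totally disconnected and locally compact, and its compact open subgroups are exactly the $U_{Y}$. An inclusion $U_{Y}\subset U_{Z}$ amounts to a morphism $Y\to Z$ sending $\eta_{Y}$ to $\eta_{Z}$ (see \cite[\S6.3]{Shi71}, and \cite{Kri18} for a similar use of this language). A subset of $G$ is \textit{bounded} if its closure is compact.

For $g\in G$, let $\Gamma_{g}^{Y}\subset Y\times Y$ be the irreducible complex curve through $(\eta_{Y},g\eta_{Y})$. Since $G$ is transitive on the non-constant points of $Y(\Omega)$, this identifies the double cosets $U_{Y}gU_{Y}$ with the irreducible correspondences on $Y$. The projections of $\Gamma_{g}^{Y}$ have degrees
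\[d_{1}^{Y}(g)=[U_{Y}:U_{Y}\cap gU_{Y}g^{-1}]=\#(U_{Y}gU_{Y}/U_{Y}),\qquad d_{2}^{Y}(g)=d_{1}^{Y}(g^{-1}).\]
The ratio $\deg(g):=d_{2}^{Y}(g)/d_{1}^{Y}(g)$ is the ratio of the Haar measures of $gU_{Y}g^{-1}$ and $U_{Y}$. It is therefore independent of $Y$, and $\deg:G\to\Q_{>0}$ is a homomorphism which is trivial on compact subgroups.

We say that $g$ \textit{induces} the endomorphism $f$ of $Y$ if $g\eta_{Y}=f(\eta_{Y})$. The element $g$ induces some endomorphism if and only if $d_{1}^{Y}(g)=1$, or equivalently $g^{-1}U_{Y}g\subset U_{Y}$. In that case $\deg(g)=\deg(f)$, and for $s\in G$ and $n\geq0$,
\begin{equation}\label{eq1}
\Gamma_{g^{-n}sg^{n}}^{Y}=(f\times f)^{n}(\Gamma_{s}^{Y}),
\end{equation}
because $g^{n}$ sends $(\eta_{Y},g^{-n}sg^{n}\eta_{Y})$ to $(f^{n}(\eta_{Y}),f^{n}(s\eta_{Y}))$.

A \textit{place} is a non-trivial place $P$ of $\Omega$ over $\C$. It amounts to a compatible choice of a point $P_{Y}\in Y(\C)$ on every curve. The group $G$ acts on places on the right, by $Pg=P\circ g$, and $U_{Y}$ is transitive on the places above a given point of $Y$. The points of $\Gamma_{g}^{Y}$ are the pairs $(P_{Y},(Pg)_{Y})$. If $g$ induces $f$, then $(Pg)_{Y}=f(P_{Y})$.

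\subsection{The semigroup of a correspondence}
Given $c$, we set
\[U=U_{X},\qquad S=\{g\in G\;|\;\Gamma_{g}^{X}\subset\Gamma_{c}\},\qquad T=S\cup U,\qquad M=\bigcup_{n\geq1}T^{n}.\]
The set $S$ is a finite union of double cosets of $U$. We have $c(g\eta_{X})=gS\eta_{X}$, so $c^{n}(\eta_{X})=S^{n}\eta_{X}$ and $N_{c}(n)=\#(S^{n}/U)$. Hence the non-decreasing function $v(n):=\#(T^{n}/U)$ satisfies
\[N_{c}(n)\leq v(n)\leq1+N_{c}(1)+\dots+N_{c}(n),\]
and it has the same type of growth as $c$.

The next result plays the part that the Ritt sequence plays in \cite{Bea25a}. It holds in every totally disconnected locally compact group; a version for difference fields is given in \cite{CH12}.

\begin{theorem}[Willis \cite{Wil94,Wil01}, Möller {\cite[Theorem 7.7]{Mol02}}]\label{theoW}
For every $g\in G$ and every curve $Y$,
\[\lim_{n\to\infty}d_{1}^{Y}(g^{n})^{1/n}=\min_{Z}\,d_{1}^{Z}(g),\]
where $Z$ ranges over all curves.
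\end{theorem}

\begin{lemma}\label{lem1}
Suppose that $c$ has subexponential growth, and let $g\in M$. Then $d_{1}^{Y}(g^{n})^{1/n}\to1$ for every curve $Y$, and $g$ induces an endomorphism of some curve. In particular, $\deg(g)$ is a positive integer.
\end{lemma}

\begin{proof}
If $g\in T^{k}$, then $Ug^{n}U\subset T^{kn}$, so $d_{1}^{X}(g^{n})\leq v(kn)$. Now apply Theorem \ref{theoW}.
\end{proof}

The curve in Lemma \ref{lem1} depends on $g$. Our task is to find one that works for all $g$, in view of the following remark.

\begin{lemma}\label{lem2}
Suppose that every element of $T$ induces an endomorphism of the curve $Y$. Then $c$ comes from $(\Sigma,\Phi)$, where $\Sigma$ and $\Phi$ are the sets of maps induced by $S$ and by $U$.
\end{lemma}

\begin{proof}
The compact sets $S$ and $U$ meet finitely many cosets $gU_{Y}$, so $\Sigma$ is finite and $\Phi$ is a finite group. The function field of $Z=Y/\Phi$ is fixed by $U$, hence is contained in $\C(X)$. This defines $\pi:X\to Z$. For $s\in S$, both $\Gamma_{s}^{X}$ and $\Gamma_{s}^{Y}$ are mapped onto $\Gamma_{s}^{Z}$.
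\end{proof}

\subsection{Rational maps}
Let $f$ be a rational map of degree $d\geq2$. Its measure of maximal entropy $\mu_{f}$ is the unique non-atomic probability measure with $f^{*}\mu_{f}=d\mu_{f}$, and its support is the Julia set \cite{FLM83,Lju83}. The Lyapunov exponent
\[L_{f}=\int\log\|f'\|\,d\mu_{f},\]
computed in the spherical metric, is positive and depends continuously on $f$ \cite{Man88}. We call $f$ \textit{exceptional} if it is conjugate to a power map, a Chebyshev polynomial up to sign, or a Lattès map. Equivalently, $f\Theta=\Theta\sigma$ for an affine map $\sigma$ of a group $A\neq\Ga$ and a non-constant $\Theta:\bar{A}\to\Ps^{1}$ \cite{Mil06}. This property is shared by $f$ and its iterates. We will use three facts about the other maps.

\begin{theorem}\label{theoR}
Let $f$ be a non-exceptional rational map of degree at least $2$ over $\C$.
\begin{enumerate}
\item \textup{(\cite[Proposition 4]{Zdu14}, \cite[Remark 10]{Hug23})} Infinitely many cycles of $f$ satisfy $\frac{1}{p}\log|\lambda|>L_{f}$, where $p$ is the period and $\lambda$ the multiplier.
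\item \textup{(\cite{Lev90,Lev01})} Let $D$ be a disc centered at a point of the Julia set. Let $\mathcal{F}$ be a normal family of injective holomorphic maps $\sigma:D\to\Ps^{1}$ with no constant limit function, such that each $\sigma^{*}\mu_{f}$ is a positive multiple of $\mu_{f}|_{D}$. Then $\mathcal{F}$ is finite.
\item \textup{(\cite{GNY19})} An irreducible curve in $\Ps^{1}\times\Ps^{1}$ that contains infinitely many preperiodic points of $f\times f$ is preperiodic under $f\times f$.
\end{enumerate}
\end{theorem}

\section{Finite orbits of preperiodic curves}\label{s3}

In this section and the next, $f$ is a non-exceptional rational map of degree $d\geq2$ on the curve $Y=\Ps^{1}$. We write $V=U_{Y}$ and $\Gamma_{s}=\Gamma_{s}^{Y}$, and we choose $g\in G$ inducing $f$. Set
\[\cP=\{s\in G\;|\;\Gamma_{s}\textrm{ is preperiodic under }f\times f\},\qquad C=\bigcup_{n\geq0}g^{n}Vg^{-n}.\]
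By \eqref{eq1}, $s\in\cP$ if and only if $\{g^{-n}sg^{n};\;n\geq0\}$ is bounded. Hence $\cP$ is a group. It contains $V$ and $g$, so it is open and contains $C$. The subgroup $g^{n}Vg^{-n}$ is the stabilizer of $f^{n}(\eta_{Y})$, so the union defining $C$ is increasing. Neither $\cP$ nor $C$ changes if we choose another $g$ or replace $f$ with an iterate.

Here is the form that the finite orbit of \cite{Bea25a} takes in our setting.

\begin{proposition}\label{prop1}
After replacing $f$ with an iterate, one can choose $g$ and a place $P$ such that $Pg=P$, the point $P_{Y}$ is a repelling fixed point of $f$, and the orbit $P\cdot\cP$ is a finite union of $C$-orbits.
\end{proposition}

\subsection{Equidistribution and specialization}
For $\lambda\in\C^{\times}$, let $\cO_{\lambda}(f)$ be the set of points $z$ such that
\[f^{p}(z)=z\quad\textrm{and}\quad(f^{p})'(z)=\lambda^{pe}\qquad\textrm{for some integers }p,e\geq1.\]
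It is a union of cycles. The following lemma is a variant of the finiteness argument of \cite[\S3]{Bea25a}, and it can also be deduced from \cite[Proposition 3.1]{Zha26}. We give a short proof, which does not use that $f$ is non-exceptional.

\begin{lemma}\label{lem3}
If $\log|\lambda|>L_{f}$, then $\cO_{\lambda}(f)$ is finite.
\end{lemma}

\begin{proof}
\underline{Step 1}. Assume that $f$ and $\lambda$ are defined over a number field $K$, and that $\cO_{\lambda}(f)$ is infinite. Let $\mu_{n}$ be the uniform probability measure on the set of points of $\cO_{\lambda}(f)$ fixed by $f^{n!}$. These sets consist of periodic points, they are invariant under $\mathrm{Gal}(\bar{K}/K)$, and their cardinalities tend to infinity. By the arithmetic equidistribution theorem (\cite{Aut01}, \cite[Chapter 10]{BR10}), $\mu_{n}$ converges weakly to $\mu_{f}$. The average of $\log\|f'\|$ on each cycle of $\cO_{\lambda}(f)$ is $e\log|\lambda|\geq\log|\lambda|$. As $\log\|f'\|$ is upper semi-continuous, we get
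\[\log|\lambda|\leq\limsup_{n\to\infty}\int\log\|f'\|\,d\mu_{n}\leq L_{f},\]
a contradiction.

\underline{Step 2}. In general, let $R\subset\C$ be the ring generated by $\lambda$, the coefficients of $f$ and the inverse of its resultant. The algebraic points of a variety over $\Q$ are dense among its complex points, so there are homomorphisms $\xi:R\to\bar{\Q}\subset\C$ arbitrarily close to the inclusion. Let $f^{\xi}$ be the specialized map. By continuity of the Lyapunov exponent, we may choose $\xi$ with $\log|\xi(\lambda)|>L_{f^{\xi}}>0$.

Extend $\xi$ to a place of $\C$ with values in $\bar{\Q}\cup\{\infty\}$. The map $f$ has good reduction, so reduction sends $\cO_{\lambda}(f)$ into $\cO_{\xi(\lambda)}(f^{\xi})$. It is injective on $\cO_{\lambda}(f)$. Indeed, two distinct points with the same reduction would give a multiple fixed point of an iterate of $f^{\xi}$, whereas the points of $\cO_{\xi(\lambda)}(f^{\xi})$ are repelling. We conclude by Step 1.
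\end{proof}

\subsection{Multipliers along a preperiodic curve}
Let $\Gamma$ be an irreducible correspondence on $Y$ with $(f\times f)^{p}(\Gamma)=\Gamma$. Let $\tilde{\Gamma}$ be its normalization, with projections $\pi_{1},\pi_{2}$. Then $(f\times f)^{p}$ lifts to an endomorphism $F$ of $\tilde{\Gamma}$ such that
\begin{equation}\label{eq2}
\pi_{i}F=f^{p}\pi_{i}\quad(i=1,2),\qquad\deg(F)=d^{p}.
\end{equation}

\begin{lemma}\label{lem4}
Let $o$ be a repelling fixed point of $f$, of multiplier $\lambda$, which is not in the forward orbit of a critical point. If $s\in\cP$ and $(o,y)\in\Gamma_{s}$, then $f^{n}(y)\in\cO_{\lambda}(f)$ for some $n$.
\end{lemma}

\begin{proof}
After applying an iterate of $f\times f$, we may assume that $\Gamma=\Gamma_{s}$ is periodic, and use the notation of \eqref{eq2}. Let $z\in\tilde{\Gamma}$ lie above $(o,y)$. Its $F$-orbit stays in the finite set $\pi_{1}^{-1}(o)$. Replacing $z$ and $y$ with forward images and $p$ with a multiple, we may assume that $F(z)=z$. Let $\rho$ be the multiplier of $F$ at $z$, and let $e_{i}$ be the local degree of $\pi_{i}$ at $z$. By \eqref{eq2},
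\[\lambda^{p}=\rho^{e_{1}},\qquad(f^{p})'(y)=\rho^{e_{2}}.\]
It remains to see that $e_{1}=1$. Suppose that $F^{m}(z')=z$. The map $f^{pm}$ sends $\pi_{1}(z')$ to $o$, so it is unramified at $\pi_{1}(z')$. Comparing local degrees in $\pi_{1}F^{m}=f^{pm}\pi_{1}$, we find that the local degree of $\pi_{1}$ at $z'$ is a multiple of $e_{1}$. Since $\rho\neq0$ and $\deg(F)\geq2$, the point $z$ has a preimage other than itself, and hence infinitely many iterated preimages $z'$. As $\pi_{1}$ has finitely many critical points, $e_{1}=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
At most $2d-2$ cycles meet the forward orbit of a critical point. By Theorem \ref{theoR} $(i)$, after passing to an iterate there is a fixed point $o$ as in Lemma \ref{lem4} with $\log|\lambda|>L_{f}$. Let $P$ be a place above $o$. Then $Pg$ also lies above $o$, so $Pgu=P$ for some $u\in V$. The element $gu$ induces $f$ as well, and we take it as our $g$.

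The set $\cO=\cO_{\lambda}(f)$ is finite by Lemma \ref{lem3}, and $f$ permutes it. For $s\in\cP$, Lemma \ref{lem4} therefore gives a point $y_{s}\in\cO$ such that $f^{n}((Ps)_{Y})=f^{n}(y_{s})$ for all large $n$. If $y_{s}=y_{s'}$, then for large $n$ the places $Psg^{n}$ and $Ps'g^{n}$ lie above the same point of $Y$. They differ by an element of $V$, so $Ps'\in Ps\cdot g^{n}Vg^{-n}$. Thus $P\cdot\cP$ is the union of at most $\#\cO$ orbits of $C$.
\end{proof}

\section{A common curve for all branches}\label{s4}

We keep $f$, $g$ and $P$ as in Proposition \ref{prop1}. We write $o=P_{Y}$, $\lambda=f'(o)$, and $H=\{s\in\cP\;|\;\deg(s)=1\}$. The group $H$ is open, hence closed, and it contains $C$. The outcome of this section is the following statement.

\begin{proposition}\label{prop2}
There is an element $t\in\cP$ with $\deg(t)>1$ such that $\deg(\cP)=\deg(t)^{\Z}$. Every compact subset of $H$ is contained in a compact open subgroup $W$ satisfying $t^{-1}Wt\subset W$.
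\end{proposition}

\subsection{The stabilizer of a place}

\begin{lemma}\label{lem5}
There is a compact set $Q\subset\cP$ such that $\cP=\langle g\rangle\,Q\,C$.
\end{lemma}

\begin{proof}
Let $\cP_{P}$ be the stabilizer of $P$ in $\cP$. Choose a coordinate $z$ on a disc around $o$ in which $f$ is $z\mapsto\lambda z$.

\underline{Step 1}. For $s\in\cP_{P}$, the place $P$ determines a branch $B$ of $\Gamma_{s}$ at $(o,o)$. The curves $(f\times f)^{n}(\Gamma_{s})$ have finitely many branches at this point in total, and $f\times f$ is locally invertible there. Hence $B$ is invariant under some $(f\times f)^{p}$, and so is $\Gamma_{s}$. In the coordinates $(z,z')$, this map is the homothety of ratio $\lambda^{p}$, with $|\lambda^{p}|>1$. An invariant germ lies in its tangent cone, so $B$ is a line $z'=a(s)z$, with $a(s)\in\C^{\times}$.

For $s,s'\in\cP_{P}$, consider the branch determined by $P$ on the curve through $(\eta_{Y},s\eta_{Y},ss'\eta_{Y})$. Since $Ps=P$, its coordinates satisfy $z'=a(s)z$ and $z''=a(s')z'$. Thus $a:\cP_{P}\to\C^{\times}$ is a homomorphism. We have $a(g)=\lambda$. If $a(s)=1$, then $\Gamma_{s}$ is the diagonal, so $\ker(a)\subset V$.

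\underline{Step 2}. We claim that $a(\cP_{P})$ is discrete. Let $s\in\cP_{P}$, and apply \eqref{eq2} to the periodic curve $\Gamma_{s}$. Its normalization has genus at most $1$. The genus is $0$, since otherwise $f^{p}$ would be a Lattès map. Each $\nu_{i}=\pi_{i}^{*}\mu_{f}/\deg(\pi_{i})$ is a non-atomic probability measure with $F^{*}\nu_{i}=d^{p}\nu_{i}$, so $\nu_{1}=\mu_{F}=\nu_{2}$.

When $|a(s)|\leq2$, the map $\sigma_{s}:z\mapsto a(s)z$ is defined on a disc $D$ centered at $o$ that does not depend on $s$. Its graph lies in $\Gamma_{s}$ by analytic continuation, so $\sigma_{s}^{*}\mu_{f}=\deg(s)\mu_{f}$ on $D$. By Theorem \ref{theoR} $(ii)$, only finitely many values $a(s)$ satisfy $\frac{1}{2}\leq|a(s)|\leq2$. This proves the claim.

\underline{Conclusion}. The group $\C^{\times}/\lambda^{\Z}$ is compact, so $\lambda^{\Z}$ has finite index in $a(\cP_{P})$. Hence $\cP_{P}\subset\bigcup_{j}\langle g\rangle r_{j}V$ for finitely many $r_{j}\in\cP_{P}$. By Proposition \ref{prop1}, $\cP=\bigcup_{i}\cP_{P}s_{i}C$ for finitely many $s_{i}\in\cP$. We take $Q=\bigcup_{i,j}r_{j}Vs_{i}$.
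\end{proof}

\subsection{Absorbing subgroups}
The groups $\cP$ and $\cL$ in the next proof are a parabolic and a Levi subgroup in the sense of \cite{BW04}, from which we borrow the idea of the construction.

\begin{lemma}\label{lem6}
There is a compact open subgroup $W_{0}\subset H$ such that $g^{-1}W_{0}g\subset W_{0}$ and $H=\bigcup_{n\geq0}g^{n}W_{0}g^{-n}$.
\end{lemma}

\begin{proof}
The degree takes finitely many values on $Q$. By Lemma \ref{lem5}, there is therefore a compact set $Q_{1}\subset H$ with $H=Q_{1}C$. Set
\[Q_{2}=\bigcup_{n\geq0}Vg^{-n}Q_{1}g^{n}V\subset H.\]
The set $Q_{1}$ meets finitely many double cosets of $V$, and each of them corresponds to a preperiodic curve. By \eqref{eq1}, $Q_{2}$ is a finite union of double cosets, so it is compact and open. Since $g^{-1}Vg\subset V$, we have $g^{-1}Q_{2}g\subset Q_{2}$. For $q\in Q_{1}$ and $u\in C$, we have $g^{-n}ug^{n}\in V$ for large $n$, and then $g^{-n}qug^{n}\in Q_{2}$. Thus the open sets $g^{n}Q_{2}g^{-n}$ increase and cover $H$.

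Let $\cL$ be the group of elements $s\in H$ whose orbit $O=\{g^{-n}sg^{n};\;n\in\Z\}$ is bounded. Such an orbit is contained in some $g^{n}Q_{2}g^{-n}$, and so $O=g^{-n}Og^{n}\subset Q_{2}$. It follows that
\[\cL=\bigcap_{n\geq0}g^{-n}Q_{2}g^{n}.\]
In particular, $\cL$ is a compact group normalized by $g$. The subgroup $V'=\bigcap_{l\in\cL}lVl^{-1}$ is a finite intersection, hence is open. It is normalized by $\cL$ and satisfies $g^{-1}V'g\subset V'$. So $W_{0}=\cL V'$ is a compact open subgroup of $H$ with $g^{-1}W_{0}g\subset W_{0}$. Finally, the compact sets $g^{-n}Q_{2}g^{n}$ decrease to $\cL$, so one of them lies in $W_{0}$. Hence the groups $g^{n}W_{0}g^{-n}$ cover $H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
By Lemma \ref{lem5}, $d^{\Z}$ has finite index in the torsion-free group $\deg(\cP)$, which is therefore infinite cyclic. Choose $t\in\cP$ whose degree is the generator larger than $1$. Then $t^{m}=gu$ for some $m\geq1$ and $u\in H$. After replacing $W_{0}$ with $g^{n}W_{0}g^{-n}$ for a large $n$, we may assume that $u\in W_{0}$. By induction, $t^{mn}\in g^{n}W_{0}$ for all $n\geq0$.

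Let $B\subset H$ be compact. For large $n$ we have $g^{-n}Bg^{n}\subset W_{0}$, and hence $t^{-mn}Bt^{mn}\subset W_{0}$. Applying this to the sets $t^{-j}Bt^{j}$, $0\leq j<m$, we obtain
\begin{equation}\label{eq3}
B\subset t^{n}W_{0}t^{-n}\quad\textrm{for all large }n.
\end{equation}
By \eqref{eq3} for $B=W_{0}$, the intersection $W_{1}=\bigcap_{j\geq0}t^{j}W_{0}t^{-j}$ is a finite one. So $W_{1}$ is a compact open subgroup, and $t^{-1}W_{1}t\subset W_{1}$. For an arbitrary compact $B\subset H$, \eqref{eq3} shows that $W=t^{n}W_{1}t^{-n}$ contains $B$ when $n$ is large.
\end{proof}

\section{Proof of Theorems}

\subsection{Preperiodic points}
We first show that slow growth forces all branches to respect the dynamics of any one of them. The argument is the ping-pong on height functions of \cite{BHPT24} (see also \cite{Bea25b}), carried out on the set of places.

\begin{proposition}\label{prop3}
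Suppose that $c$ has subexponential growth, and that $g\in M$ induces an endomorphism $f$ of degree $d\geq2$ of a curve $Y$. Then for every $s\in M$, the curve $\Gamma_{s}^{Y}$ contains infinitely many preperiodic points of $f\times f$.
\end{proposition}

\begin{proof}
The genus of $Y$ is $0$ or $1$. In the second case we take a fixed point of $f$ as the origin. Let $K$ be a finitely generated field over which $Y$, $f$ and $\Gamma_{s}^{Y}$ are defined. We use Moriwaki's heights over $K$ \cite{Mor00}, which are functorial, satisfy the Northcott property, and admit Néron--Tate normalizations on abelian varieties. Let $\hat{h}:Y(\bar{K})\to[0,\infty)$ be the canonical height of $f$ attached to a point of $Y$ (the origin, in genus $1$). It satisfies $\hat{h}\circ f=d\,\hat{h}$, and it vanishes exactly at the preperiodic points.

On a curve, the height attached to a divisor of degree zero is $O(\sqrt{1+h})$ for any non-negative ample height $h$. This is the Cauchy--Schwarz inequality for the Néron--Tate pairing on the Jacobian (see \cite[\S B.5]{HS00}). On the normalization of $\Gamma_{s}^{Y}$, it gives
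\begin{equation}\label{eq4}
|\hat{h}(y)-\deg(s)\hat{h}(x)|=O\Big(\sqrt{1+\hat{h}(x)}\Big),\qquad(x,y)\in\Gamma_{s}^{Y}(\bar{K}).
\end{equation}
It is enough to prove that the left-hand side vanishes identically, since $f$ has infinitely many preperiodic points.

Let $\mathcal{X}$ be the set of places $P$ with $P_{Y}\in Y(\bar{K})$, and view $\hat{h}$ as a function on $\mathcal{X}$. The elements $g$ and $s$ permute $\mathcal{X}$. For $w\in\langle g,s\rangle$ and a real function $\varphi$ on $\mathcal{X}$, set
\[(R_{w}\varphi)(P)=\frac{\varphi(Pw)}{\deg(w)},\qquad\|\varphi\|=\sup_{\mathcal{X}}\frac{|\varphi|}{\sqrt{1+\hat{h}}}.\]
The operators $R_{w}$ are injective and satisfy $R_{w}R_{w'}=R_{ww'}$. We have $R_{g}\hat{h}=\hat{h}$, whence $\|R_{g^{n}}\varphi\|\leq d^{-n/2}\|\varphi\|$. By \eqref{eq4}, the operator $R_{s}$ is bounded, and $\delta:=\|R_{s}\hat{h}-\hat{h}\|$ is finite.

Suppose that $\delta>0$. Choose $n$ so large that $\alpha=g^{n}$ and $\beta=sg^{n}$ give operators of norm at most $1/5$. Consider the ball of radius $2\delta$ around $\hat{h}$. The operators $R_{\alpha}$ and $R_{\beta}$ send it into the balls of radius $2\delta/5$ around $\hat{h}$ and $R_{s}\hat{h}$, respectively. These two balls are disjoint and lie in the first one. Consequently, the $2^{m}$ words $w$ of length $m$ in $\alpha,\beta$ give distinct functions $R_{w}\hat{h}$.

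The function $R_{w}\hat{h}$ depends only on the coset $wU_{Y}$. These words therefore represent at least $2^{m}/[U:U\cap U_{Y}]$ cosets of $U$. If $\alpha,\beta\in T^{k}$, they all lie in $T^{km}$, so $v$ grows exponentially. This contradiction shows that $\delta=0$.
\end{proof}

\subsection{Unbalanced correspondences}

\begin{proof}[Proof of Theorem \ref{theo2}]
Assume that $c$ is not balanced and has subexponential growth. We show that it comes from a pair of type $(i)$ or $(iii)$; that such pairs give polynomial growth is checked in Subsection \ref{ss54}. Some $g\in S$ has degree different from $1$. By Lemma \ref{lem1}, it induces an endomorphism $f$ of degree at least $2$ of a curve $Y$, and Proposition \ref{prop3} applies.

\underline{Non-exceptional case}. Suppose that $Y=\Ps^{1}$ and that $f$ is not exceptional. By Proposition \ref{prop3} and Theorem \ref{theoR} $(iii)$, we have $M\subset\cP$. Let $t$ be given by Proposition \ref{prop2}. Each $s\in S$ can be written $s=t^{m(s)}u(s)$ with $u(s)\in H$, and $m(s)\geq0$ by Lemma \ref{lem1}. Since $S$ is compact, $m(s)$ takes finitely many values and the $u(s)$ form a compact set.

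Choose a compact open subgroup $W$ with $t^{-1}Wt\subset W$ that contains $U$, $U_{Y}$ and all the $u(s)$. Write $W=U_{Z}$. The curve $Z$ is dominated by $Y$, so $Z\cong\Ps^{1}$. The element $t$ induces a rational map $\tau$ on $Z$. Every $s\in S$ induces $\tau^{m(s)}$, and $U$ induces the identity. By Lemma \ref{lem2}, $c$ comes from a pair of type $(i)$.

\underline{Exceptional case}. Otherwise, $Y$ is an elliptic curve or $f$ is exceptional. There are then a group $A\neq\Ga$, a non-constant $\Theta:\bar{A}\to Y$ and an affine map $\sigma$ with $f\Theta=\Theta\sigma$. Taking a fixed point of $\sigma$ as the origin, we see that $z\in A$ is torsion if and only if $\Theta(z)$ is preperiodic. This last property persists if we precompose $\Theta$ with an isogeny. We may therefore assume that $\End(A)$ is the ring of integers of its fraction field $k$. We embed $\C(\bar{A})$ in $\Omega$ compatibly with $\Theta$.

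Let $s\in M$. The curve $\Gamma_{s}^{\bar{A}}$ is mapped onto $\Gamma_{s}^{Y}$, so by Proposition \ref{prop3} it contains infinitely many torsion points of $A\times A$. By the Manin--Mumford theorem for $\Gm^{2}$ and for abelian surfaces \cite{Lan65,Ray83}, it is the closure of a torsion translate of a connected algebraic subgroup. Write $A=\C/\Lambda$. This subgroup is the image of $\{(z,a(s)z);\;z\in\C\}$ for some $a(s)\in k^{\times}$. The element $s$ multiplies the invariant differential of $A$ by $a(s)$, so $a(s^{n})=a(s)^{n}$.

The lattice $\Lambda$ is a projective module over the Dedekind ring $\End(A)$. If $\mathfrak{b}$ is the denominator ideal of $a(s)$, we get
\[d_{1}^{\bar{A}}(s^{n})=[\Lambda:\Lambda\cap a(s)^{-n}\Lambda]=[\Lambda:\mathfrak{b}^{n}\Lambda]=d_{1}^{\bar{A}}(s)^{n}.\]
By Lemma \ref{lem1}, this forces $d_{1}^{\bar{A}}(s)=1$. Hence $s$ induces an affine map of $A$. Its translation part is torsion, because its graph contains a torsion point. By Lemma \ref{lem2}, $c$ comes from a pair of type $(iii)$.
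\end{proof}

\subsection{Balanced correspondences}
We will use the following form of Gromov's theorem.

\begin{theorem}[\cite{Gro81,Tro85,Los87}]\label{theoT}
Let $G_{0}$ be a totally disconnected locally compact group, generated by a compact symmetric neighborhood $\Delta$ of the identity. If the Haar measure of $\Delta^{r}$ is bounded by a polynomial in $r$, then $G_{0}$ has a compact open normal subgroup with finitely generated, virtually nilpotent quotient.
\end{theorem}

Our assumption only concerns positive words, so we have to pass from a semigroup to a group. For discrete cancellative semigroups, the corresponding statement is due to R.~I.~Grigorchuk \cite{Gri88}.

\begin{proposition}\label{prop4}
A balanced correspondence of polynomial growth comes from a pair of type $(i)$ or $(ii)$.
\end{proposition}

\begin{proof}
\underline{Step 1}. Set $\Delta=T\cup T^{-1}$. We show that $\#(\Delta^{r}/U)$ is polynomially bounded. Let $n$ be large. Since $v$ is polynomially bounded, there is an integer $n\leq m<2n$ with
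\[\frac{v(m+1)}{v(m)}\leq v(2n)^{1/n}\leq1+\varepsilon,\qquad\textrm{where }\varepsilon=O\Big(\frac{\log n}{n}\Big).\]
Let $E=T^{m}/U$, a finite subset of $G/U$. For $s\in T$, the sets $E$ and $sE$ have the same size and lie in $T^{m+1}/U$. Their symmetric difference therefore has at most $2\varepsilon\,\#E$ elements, and the same holds for $s^{-1}$. If $w\in\Delta^{r}$ with $r\varepsilon<1$, the symmetric difference of $wE$ and $E$ has fewer than $2\,\#E$ elements. So $wE$ meets $E$, which means that $w\in T^{m}(T^{m})^{-1}$.

Since $c$ is balanced, every element of $M$ has degree $1$, and hence $(T^{m})^{-1}$ consists of $v(m)$ cosets $gU$. It follows that $\#(\Delta^{r}/U)\leq v(2n)^{2}$ whenever $r\varepsilon<1$. For large $r$ we may take $n=r^{2}$, which gives the claim.

\underline{Step 2}. Let $G_{0}$ be the open subgroup generated by $\Delta$. By Theorem \ref{theoT}, it normalizes a compact open subgroup $U_{Y}\subset G_{0}$. Its elements induce a virtually nilpotent group $\Pi$ of automorphisms of $Y$.

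If $\Pi$ is finite, then $G_{0}$ is compact. Any non-constant function fixed by $G_{0}$ lies in $\C(X)$ and defines $\pi:X\to\Ps^{1}$ with $\pi(x)=\pi(y)$ on $\Gamma_{c}$. This is type $(i)$.

If $\Pi$ is infinite, the genus of $Y$ is at most $1$. In genus $1$, all automorphisms are affine, with roots of unity as linear parts. In genus $0$, the Zariski closure of $\Pi$ in $\mathrm{PGL}_{2}(\C)$ has a nilpotent identity component of positive dimension, which is conjugate to $\Gm$ or $\Ga$. In the first case, $\Pi$ consists of maps $z\mapsto bz^{\pm1}$. In the second, it consists of maps $z\mapsto az+b$, and $a$ is a root of unity because the translations have finite index. Lemma \ref{lem2} now gives a pair of type $(ii)$.
\end{proof}

\begin{remark}
The dimension of $X$ is only used to list the groups $\Pi$. The same argument shows that a balanced rational correspondence of polynomial growth, on an irreducible complex variety of any dimension, comes from a virtually nilpotent group of birational transformations.
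\end{remark}

\subsection{Conclusion}\label{ss54}

\begin{proof}[Proof of Theorem \ref{theo1}]
A correspondence of polynomial growth comes from one of the three types, by Proposition \ref{prop4} if it is balanced and by the proof of Theorem \ref{theo2} if it is not.

Conversely, suppose that $c$ comes from $(\Sigma,\Phi)$. If $\pi(x)=\theta(z)$ and $y\in c(x)$, then $\pi(y)=\theta(\sigma\phi(z))$ for some $\sigma\in\Sigma$ and $\phi\in\Phi$. By induction,
\begin{equation}\label{eq5}
N_{c}(n)\leq\deg(\pi)\cdot\#(\Sigma\Phi)^{n}.
\end{equation}
In type $(i)$, the right-hand side is $O(n)$. In type $(ii)$, the linear parts generate a finite group, so $\Sigma\cup\Phi$ generates a finitely generated, virtually abelian group. In type $(iii)$, the translation parts lie in the kernel of the multiplication by some integer. This is a finite subgroup stable under $\End(A)$, so it contains the translation parts of all compositions. The linear parts commute, so those of $(\Sigma\Phi)^{n}$ take polynomially many values. In each case the growth is polynomial.
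\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Suppose that the growth is not exponential. Then $d_{2}/d_{1}$ is an integer by Lemma \ref{lem1}. By Theorem \ref{theo2}, $c$ comes from a pair of type $(i)$ or $(iii)$, and we may take $\Sigma=\{\sigma\}$ because $\Gamma_{c}$ is irreducible. In type $(i)$, the set $(\Sigma\Phi)^{n}$ has one element. In type $(iii)$, let $a$ be the linear part of $\sigma$. The elements of $(\Sigma\Phi)^{n}$ have linear parts in $a^{n}\End(A)^{\times}$, and translation parts in a fixed finite group. Since $\End(A)^{\times}$ is finite, \eqref{eq5} shows that $N_{c}$ is bounded.
\end{proof}

\end{document}
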